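\documentclass[reqno]{amsart}
\usepackage{fullpage,enumitem,amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\NM}{\vartriangleleft}
\newcommand{\I}{\mathrm{I}_\pi}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Ch}{\mathscr{C}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{An exact count of $\pi$-partial characters with a given vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a $\pi'$-subgroup of a $\pi$-separable group $G$. Chang and Jin proved that the number of irreducible $\pi$-partial characters of $G$ with vertex $Q$ is at most the number of $\pi'$-weights with first component $Q$. We turn this inequality into an equality in two ways. We show that it is the first of a sequence of alternating upper and lower bounds that ends in an exact formula, and we single out a canonical set of weights that is in automorphism-equivariant bijection with the partial characters. We also extend the inequality to subgroups containing $\NN_G(Q)$ and to sums over several vertices, and we prove the converse of the Isaacs--Navarro weight theorem.
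\end{abstract}

\maketitle

\section{Introduction}
Given a prime $p$, a {\bf $p$-weight} of a finite group $G$ consists of a $p$-subgroup $Q$ and an irreducible character of $\NN_G(Q)/Q$ of $p$-defect zero. Alperin's weight conjecture predicts that $G$ has as many conjugacy classes of $p$-weights as classes of $p$-regular elements. (A proof for all finite groups has been announced in \cite{OAI}. It concerns a single prime and is not used here.)

For $\pi$-separable groups, Isaacs and Navarro \cite{IN} replaced $p$ by a set of primes. Write $\dz(U)$ for the set of $\chi\in\Irr(U)$ with $\chi(1)_{\pi'}=|U|_{\pi'}$, and $\ell(U)$ for the number of classes of $\pi$-elements of $U$. A {\bf $\pi'$-weight} of $G$ is a pair $(Q,\tau)$ with $Q$ a $\pi'$-subgroup and $\tau\in\dz(\NN_G(Q)/Q)$. They proved that $G$ has exactly $\ell(G)$ classes of $\pi'$-weights if its Hall $\pi$-complements are nilpotent. They also attached to each irreducible $\pi$-partial character a class of $\pi'$-subgroups, its {\bf vertices}. Let $\I(G|Q)$ be the set of irreducible $\pi$-partial characters with vertex $Q$. Then $|\I(\NN_G(Q)|Q)|$ is the number of weights with first component $Q$.

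Beyond the nilpotent case, the closest results are the following two, which are \cite[Theorem B]{NS1} and \cite[Theorems A and B]{CJ}. The inequality in the second had been predicted in \cite{IN}.

\begin{thm}[Navarro--Sambale]\label{NS}
Let $G$ be $\pi$-separable with solvable Hall $\pi$-complements, and let $R$ be a nilpotent $\pi'$-subgroup. Then $|\I(\NN_G(R)|R)|$ is the number of irreducible $\pi$-partial characters of $G$ having a vertex in which $R$ is a Carter subgroup.
\end{thm}

\begin{thm}[Chang--Jin]\label{CJ}
If $Q$ is a $\pi'$-subgroup of a $\pi$-separable group $G$, then $|\I(G|Q)|\le|\I(\NN_G(Q)|Q)|$. Equality holds if $Q<\NN_X(Q)$ for all $\pi'$-subgroups $X>Q$.
\end{thm}

Our first aim is to compute $|\I(G|Q)|$ with no hypothesis on $Q$ or on the Hall subgroups. Let $\Ch(G,Q)$ be the set of chains $\sigma\colon Q=Q_0<Q_1<\dots<Q_n$ of $\pi'$-subgroups of $G$. Put $|\sigma|=n$ and $G_\sigma=\bigcap_i\NN_G(Q_i)$. A sum over $\Ch(G,Q)/\NN_G(Q)$ runs over representatives of the orbits.

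\begin{thmA}\label{A}
Let $Q$ be a $\pi'$-subgroup of a $\pi$-separable group $G$. There is a polynomial $P(t)$ with nonnegative integer coefficients such that
\[\sum_{\sigma\in\Ch(G,Q)/\NN_G(Q)}|\dz(G_\sigma/Q)|\,t^{|\sigma|}=|\I(G|Q)|+(1+t)P(t).\]
In particular,
\[|\I(G|Q)|=\sum_{\sigma\in\Ch(G,Q)/\NN_G(Q)}(-1)^{|\sigma|}|\dz(G_\sigma/Q)|,\]
and the part of this sum with $|\sigma|\le m$ is an upper bound for $|\I(G|Q)|$ if $m$ is even, and a lower bound if $m$ is odd. All of this remains true with $\ell(G_\sigma)$ in place of $|\dz(G_\sigma/Q)|$.
\end{thmA}

The inequality of Theorem \ref{CJ} is the case $m=0$. Its equality statement follows too: under that hypothesis, $\NN_{Q_1}(Q)/Q$ is a nontrivial normal $\pi'$-subgroup of $G_\sigma/Q$ whenever $|\sigma|>0$, so only the first term survives. The version with $\ell(G_\sigma)$ expresses $|\I(G|Q)|$ without using characters at all.

Alternating sums over chains go back to Kn\"orr and Robinson \cite{KR}. Navarro and Sambale \cite{NS2} developed them for $\pi$-separable groups, and their Corollary B is the exact formula with $\ell(G_\sigma)$ for $Q=1$. Our proof adapts their method to chains starting at an arbitrary $Q$, keeps track of lengths, and combines it with the vertex counting of \cite{NS1,CJ}.

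The second aim is to say which weights are counted by $|\I(G|Q)|$. It is noted in \cite{NS2} that they cannot in general be selected by the isomorphism type of $Q$. In Section \ref{sat} we define {\bf saturated} weights by a canonical Clifford-theoretic recursion, modelled on the reductions in \cite{IN,NS1}. Let $\Sat(G,Q)$ be the set of $\tau$ for which $(Q,\tau)$ is saturated.

\begin{thmA}\label{B}
Let $Q$ be a $\pi'$-subgroup of a $\pi$-separable group $G$. There is a bijection
\[\I(G|Q)\longrightarrow\Sat(G,Q)\subseteq\dz(\NN_G(Q)/Q)\]
commuting with all automorphisms of $G$ that stabilize $Q$. In particular, equality holds in Theorem \ref{CJ} if and only if every weight with first component $Q$ is saturated.
\end{thmA}

For $\pi=p'$ all weights are saturated, and equivariant bijections are known; see, for example, \cite{MRR}. For a small example with an unsaturated weight, take $\pi=\{p\}$ with $p\ge5$, let $G=V\rtimes S_3$ with $V$ the irreducible module of order $p^2$, and let $|Q|=2$. The left side in Theorem \ref{A} is $p+t$, so $|\I(G|Q)|=p-1$. The one unsaturated weight with first component $Q$ is $(Q,1)$.

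The exact formula also allows us to replace the normalizer by any larger subgroup.

\begin{thmA}\label{C}
Let $Q$ be a $\pi'$-subgroup of a $\pi$-separable group $G$, and let $\NN_G(Q)\le H\le G$. Then
\[|\I(G|Q)|\le|\I(H|Q)|.\]
Equality holds if $Q<X\cap H$ for all $\pi'$-subgroups $X$ of $G$ with $X>Q$.
\end{thmA}

Our last theorem contains both Theorems \ref{NS} and \ref{CJ}. For $\pi'$-subgroups $R\le Q$ of $G$, we call $R$ {\bf rigid} in $Q$ (relative to $G$) if $\NN_Q(R)=R$ and, whenever $R\le X\le Q$, every $\NN_G(X)$-conjugate of $R$ is an $X$-conjugate of $R$. Note that $R$ is rigid in itself. Recall that $R$ is {\bf pronormal} in $G$ if $R$ and $R^g$ are conjugate in $\langle R,R^g\rangle$ for all $g\in G$.

\begin{thmA}\label{D}
Let $R$ be a $\pi'$-subgroup of a $\pi$-separable group $G$.
\begin{enumerate}
\item Let $Q$ run over representatives of the $\NN_G(R)$-orbits of $\pi'$-subgroups in which $R$ is rigid. Then
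\[\sum_Q|\I(G|Q)|\le|\I(\NN_G(R)|R)|.\]
Equality holds if $R$ is rigid in every $\pi'$-subgroup in which it is self-normalizing.
\item If $R$ is nilpotent or pronormal in $G$, then $|\I(\NN_G(R)|R)|$ is the number of irreducible $\pi$-partial characters of $G$ having a vertex that contains $R$ as a self-normalizing subgroup.
\end{enumerate}
\end{thmA}

Thus, for $R$ as in (b), equality holds in Theorem \ref{CJ} exactly when $R$ is not a proper self-normalizing subgroup of any vertex. The nilpotent case of (b) uses Vdovin's conjugacy theorem for Carter subgroups \cite{V}, and hence the classification of finite simple groups.

We obtain a weight formula for every $\pi$-separable group, together with the converse of the Isaacs--Navarro theorem. (For solvable Hall $\pi$-complements, this converse also follows from \cite[Theorem A]{NS1}.)

\begin{corA}\label{E}
Let $G$ be $\pi$-separable.
\begin{enumerate}
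\item The number $\ell(G)$ equals the number of classes of saturated $\pi'$-weights. It also equals $\sum_\sigma(-1)^{|\sigma|}|\dz(G_\sigma/Q_0)|$, where $\sigma$ runs over the $G$-classes of all chains $Q_0<\dots<Q_n$ of $\pi'$-subgroups.
\item The number of classes of all $\pi'$-weights equals $\ell(G)$ if and only if the Hall $\pi$-complements of $G$ are nilpotent.
\end{enumerate}
\end{corA}

Groups are finite throughout, and unexplained notation is that of \cite{I76,I18}.

\section{Preliminaries}
In this section $G$ is $\pi$-separable and $Q$ is a $\pi'$-subgroup of $G$.

\subsection{$\pi$-Partial characters and vertices}
The restriction $\chi^0$ of a character $\chi$ to the $\pi$-elements is a {\bf $\pi$-partial character}. Those that are not a sum of two others form the set $\I(G)$. Each $\varphi\in\I(G)$ has a {\bf lift}, that is, some $\chi\in\Irr(G)$ with $\chi^0=\varphi$. A vertex of $\varphi$ is a Hall $\pi$-complement of a subgroup $U$ such that $\varphi=\alpha^G$ for some $\alpha\in\I(U)$ of $\pi$-degree. We put
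\[d(\varphi)=|G|_{\pi'}/\varphi(1)_{\pi'}.\]
For a normal $\pi$-subgroup $Z$ and $\lambda\in\Irr(Z)$, let $\I(G|\lambda)$ be the set of members of $\I(G)$ lying over $\lambda$, and let $\I(G|Q,\lambda)=\I(G|Q)\cap\I(G|\lambda)$. For a positive rational number $d$, set
\[\ell_d(G|\lambda)=|\{\varphi\in\I(G|\lambda):d(\varphi)=d\}|.\]

The following facts are in Chapters 3, 5 and 6 of \cite{I18}; see also \cite[Section 2]{CJ}.

\begin{lem}\label{basic}
\begin{enumerate}
\item $|\I(G)|=\ell(G)$. The vertices of $\varphi\in\I(G)$ form one conjugacy class and have order $d(\varphi)$.
\item Let $L\NM G$ be a $\pi'$-subgroup. Then $\I(G)$ is naturally identified with $\I(G/L)$. Every vertex contains $L$, and the vertices in $G/L$ are the images of those in $G$. If a normal $\pi$-subgroup $Z$ is identified with $ZL/L$, then $\I(G|\lambda)$ is identified with $\I(G/L|\lambda)$ for $\lambda\in\Irr(Z)$.
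\item If $Q\NM G$, then $\tau\mapsto\tau^0$ is a bijection from $\dz(G/Q)$ onto $\I(G|Q)=\{\varphi\in\I(G):d(\varphi)=|Q|\}$.
\end{enumerate}
\end{lem}

\subsection{The Clifford correspondence}
For $K\NM G$, we write $\Irr_Q(K)$ for the set of $Q$-invariant members of $\Irr(K)$, and $\Irr_Q(K|\lambda)$ for those among them that lie over $\lambda$.

\begin{lem}[{\cite[Corollary 5.7, Theorem 5.11, Lemma 6.33]{I18}}]\label{cliff}
Let $K\NM G$ be a $\pi$-subgroup.
\begin{enumerate}
\item Each member of $\I(G)$ lies over a single $G$-orbit in $\Irr(K)$. For $\theta\in\Irr(K)$, induction is a bijection $\I(G_\theta|\theta)\to\I(G|\theta)$, and it preserves $d(\cdot)$.
\item Let $Z\le K$ be normal in $G$, and let $\lambda\in\Irr(Z)$ be $G$-invariant. For $\theta\in\Irr_Q(K|\lambda)$, the set $I_\theta=\{\alpha^G:\alpha\in\I(G_\theta|Q,\theta)\}$ depends only on the $\NN_G(Q)$-orbit of $\theta$. As $\theta$ runs over representatives of these orbits, the sets $I_\theta$ are disjoint and have union $\I(G|Q,\lambda)$.
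\end{enumerate}
\end{lem}

\subsection{Chains modulo a normal $\pi$-subgroup}
For $Q=1$, the next lemma is essentially \cite[Lemma 2.2]{NS2}.

\begin{lem}\label{lift}
Let $K\NM G$ be a $\pi$-subgroup, and write $\bar G=G/K$.
\begin{enumerate}
\item Every $\pi'$-subgroup of $\bar G$ containing $\bar Q$ is $\bar X$ for some $\pi'$-subgroup $X\ge Q$, and $X$ is unique up to $\CC_K(Q)$-conjugacy.
\item The map $\sigma\mapsto\bar\sigma$ induces a length-preserving bijection
\[\Ch(G,Q)/\NN_G(Q)\to\Ch(\bar G,\bar Q)/\NN_{\bar G}(\bar Q).\]
\item If $\sigma\in\Ch(G,Q)$ has last term $X$, then $\overline{G_\sigma}=\bar G_{\bar\sigma}$ and $G_\sigma\cap K=\CC_K(X)$. In particular, $\overline{\NN_G(Q)}=\NN_{\bar G}(\bar Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\pi'$-subgroup of $G$ maps injectively into $\bar G$. For (a), take for $X$ a Hall $\pi$-complement of the preimage that contains $Q$. Any other choice is $X^k$ with $k\in K$. Then $Q$ and $Q^k$ are subgroups of $X^k$ with the same image, so $k\in\NN_K(Q)=\CC_K(Q)$.

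Lifting the last term of a chain by (a) shows that the map in (b) is onto. Suppose that $\bar\sigma^{\bar g}=\bar\rho$, where $\sigma,\rho\in\Ch(G,Q)$ have last terms $X$ and $Y$. After multiplying $g$ by an element of $K$, we have $X^g=Y$. Corresponding terms of $\sigma^g$ and $\rho$ are then subgroups of $Y$ with the same image. Hence $\sigma^g=\rho$, and in particular $g\in\NN_G(Q)$. This proves (b), and the case $\rho=\sigma$ gives $\overline{G_\sigma}=\bar G_{\bar\sigma}$. Finally, $\CC_K(X)\le G_\sigma\cap K\le\NN_K(X)=\CC_K(X)$.
\end{proof}

\subsection{Vertices and character-triple isomorphisms}
Consider an isomorphism of character triples $(G,Z,\lambda)\to(G^*,Z^*,\lambda^*)$. For $Z\le U\le G$, we write $U^*$ for the corresponding subgroup of $G^*$. The isomorphism restricts to one between $(U,Z,\lambda)$ and $(U^*,Z^*,\lambda^*)$.

\begin{lem}[{\cite[Lemmas 3.11, 6.21 and 6.32]{I18}}]\label{triple}
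Let $(G,Z,\lambda)$ be a character triple with $Z$ a $\pi$-group.
\begin{enumerate}
\item It is isomorphic to a triple $(G^*,Z^*,\lambda^*)$ in which $Z^*$ is a central $\pi$-subgroup.
\item Any isomorphism onto a triple $(G^*,Z^*,\lambda^*)$ with $Z^*$ a $\pi$-group induces a bijection $\varphi\mapsto\varphi^*$ from $\I(G|\lambda)$ onto $\I(G^*|\lambda^*)$ such that $\chi^*$ lifts $\varphi^*$ whenever $\chi$ lifts $\varphi$. We have $d(\varphi^*)=d(\varphi)$. If $Q^*$ is a Hall $\pi$-complement of $(QZ)^*$, then $\varphi$ has vertex $Q$ if and only if $\varphi^*$ has vertex $Q^*$.
\end{enumerate}
\end{lem}

\begin{lem}\label{stab}
Let $(\Gamma,Z,\lambda)$ and $(\Gamma^*,Z^*,\lambda^*)$ be isomorphic triples, where $Z$ and $Z^*$ are $\pi$-groups and $Z\le G\NM\Gamma$. For $\varphi\in\I(G|\lambda)$, the stabilizer of $\varphi^*$ in $\Gamma^*$ is $(\Gamma_\varphi)^*$.
\end{lem}

\begin{proof}
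Let $G\le S\le\Gamma$, let $\chi$ lift $\varphi$, and let $\psi\in\Irr(S)$ lie over $\chi$. The $S$-orbit of $\chi$ is the set of irreducible constituents of $\psi_G$. Since the isomorphism commutes with restriction, it maps this orbit onto the $S^*$-orbit of $\chi^*$. By Lemma \ref{triple}(b), it maps the $S$-orbit of $\varphi$ onto the $S^*$-orbit of $\varphi^*$. So $S$ fixes $\varphi$ if and only if $S^*$ fixes $\varphi^*$.
\end{proof}

\subsection{Above the Glauberman--Isaacs correspondence}
Let $X$ act coprimely on $K$. We write $\theta\mapsto\theta^{(X)}$ for the Glauberman--Isaacs bijection $\Irr_X(K)\to\Irr(\CC_K(X))$. It is the identity for the trivial action, depends only on the image of $X$ in $\Aut(K)$, and commutes with isomorphisms of the pair $(K,X)$. We need two further standard properties; see \cite[Chapter 13]{I76} and \cite{W78,W79}.

\begin{lem}\label{GI}
Let $\theta\in\Irr_X(K)$.
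\begin{enumerate}
\item If $Y\NM X$, then $\theta^{(Y)}$ is $X$-invariant and $(\theta^{(Y)})^{(X)}=\theta^{(X)}$.
\item If $Z\NM K$ is $X$-invariant and $\lambda\in\Irr_X(Z)$, then $\theta$ lies over $\lambda$ if and only if $\theta^{(X)}$ lies over $\lambda^{(X)}$.
\end{enumerate}
\end{lem}

The deep input is the following theorem. It is due to Dade and Puig for solvable $X$ (see \cite[Theorem 6.5]{T}), and to Isaacs and Lewis \cite{L} otherwise. It is used in this form in the proof of \cite[Theorem 2.3]{NS2}.

\begin{lem}\label{DP}
Let $\Gamma$ be any group, $K\NM\Gamma$ a $\pi$-subgroup, and $X$ a $\pi'$-subgroup with $KX\NM\Gamma$. If $\theta\in\Irr(K)$ is $\Gamma$-invariant, then $(\Gamma,K,\theta)$ and $(\NN_\Gamma(X),\CC_K(X),\theta^{(X)})$ are isomorphic character triples, with respect to the natural isomorphism $\Gamma/K\cong\NN_\Gamma(X)/\CC_K(X)$.
\end{lem}

\subsection{Saturated weights}\label{sat}
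Let $(Q,\tau)$ be a $\pi'$-weight of $G$, and view $\tau$ as a character of $N=\NN_G(Q)$. Put $L=\OO_{\pi'}(G)$ and $K=\OO_\pi(G)$. We define saturation by induction on $|G|$.
\begin{itemize}
\item[(S0)] If $G$ is a $\pi$-group, then $(Q,\tau)$ is saturated.
\item[(S1)] If $L>1$, then $(Q,\tau)$ is saturated if and only if $L\le Q$ and $(Q/L,\tau)$ is saturated in $G/L$.
\end{itemize}
Otherwise $L=1$ and $K<G$. Choose $\theta\in\Irr_Q(K)$ such that $\theta^{(Q)}$ lies under $\tau$. Then $\theta$ is unique up to $N$-conjugacy, and the stabilizer of $\theta^{(Q)}$ in $N$ is $N_\theta=\NN_{G_\theta}(Q)$. The Clifford correspondent $\tau_\theta$ of $\tau$ over $\theta^{(Q)}$ lies in $\dz(N_\theta/Q)$. Put $M/K=\OO_{\pi'}(G/K)$, so that $M>K$.
\begin{itemize}
\item[(S2)] If $G_\theta<G$, then $(Q,\tau)$ is saturated if and only if $(Q,\tau_\theta)$ is saturated in $G_\theta$.
\item[(S3)] If $G_\theta=G$, then $(Q,\tau)$ is saturated if and only if $M\le QK$ and $(Q,\tau)$ is saturated in $\NN_G(Q\cap M)$.
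\end{itemize}
In (S3), the inclusion $M\le QK$ gives $M=K(Q\cap M)$ and so $Q\cap M>1$. As $L=1$, we get $N\le\NN_G(Q\cap M)<G$, and the recursion makes sense. By induction, the definition does not depend on the choice of $\theta$ and is invariant under group isomorphisms.

\section{Proof of Theorems A and B}
From now on, $G$ is $\pi$-separable, $Z\NM G$ is a $\pi$-subgroup, and $\lambda\in\Irr(Z)$ is $G$-invariant. We prove versions of the theorems relative to $\lambda$. For a $\pi'$-subgroup $Q$ and a positive rational number $d$, set
\[W_d(G,Q,\lambda)=\sum_{\sigma\in\Ch(G,Q)/\NN_G(Q)}\ell_d(G_\sigma Z|\lambda)\,t^{|\sigma|}.\]

\begin{lem}\label{split}
Suppose that $Z$ is central and $Z\le K$, where $K\NM G$ is a $\pi$-subgroup. Let $\mathscr A$ be a set of representatives of the $\NN_G(Q)$-orbits on $\Irr_Q(K|\lambda)$. Then
\[W_d(G,Q,\lambda)=\sum_{\theta\in\mathscr A}W_d(G_\theta,Q,\theta).\]
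\end{lem}

\begin{proof}
Fix $\sigma\in\Ch(G,Q)$ with last term $X$. Put $U=G_\sigma$ and $C=\CC_K(X)=U\cap K$, and note that $Z\le C$. The map $\theta\mapsto\theta^{(X)}$ is a $U$-equivariant bijection $\Irr_X(K|\lambda)\to\Irr(C|\lambda)$. By Lemma \ref{cliff}(a),
\[\ell_d(U|\lambda)=\sum_{\theta\in\Irr_X(K|\lambda)/U}\ell_d(U_\theta|\theta^{(X)}).\]
Apply Lemma \ref{DP} to $\Gamma=KXU_\theta$. Here $\NN_\Gamma(X)=XU_\theta$, and $U_\theta K$ corresponds to $U_\theta$. So Lemma \ref{triple}(b) gives $\ell_d(U_\theta|\theta^{(X)})=\ell_d(U_\theta K|\theta)$.

Now $X$ fixes $\theta$ exactly when $\sigma\in\Ch(G_\theta,Q)$, and then $U_\theta=(G_\theta)_\sigma$. Therefore $W_d(G,Q,\lambda)$ is the sum of $\ell_d((G_\theta)_\sigma K|\theta)\,t^{|\sigma|}$ over the $\NN_G(Q)$-orbits of pairs $(\sigma,\theta)$ with $\theta\in\Irr_Q(K|\lambda)$ and $\sigma\in\Ch(G_\theta,Q)$. Grouping these orbits according to $\theta$ gives the result.
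\end{proof}

\begin{thm}\label{relA}
There is a polynomial $P_d(t)$ with nonnegative integer coefficients such that
\[W_d(G,Q,\lambda)=\delta_{d,|Q|}\,|\I(G|Q,\lambda)|+(1+t)P_d(t),\]
where $\delta$ is the Kronecker delta.
\end{thm}

\begin{proof}
We use induction on $|G:Z|$. If $G=Z$, then $Q=1$, $W_d(G,Q,\lambda)=\delta_{d,1}$ and $\I(G|Q,\lambda)=\{\lambda\}$. So assume that $G>Z$.

\smallskip
\emph{Step 1. Reduction to central $Z$.}

Take $(G^*,Z^*,\lambda^*)$ as in Lemma \ref{triple}(a), and let $Q^*$ be the Hall $\pi$-complement of $(QZ)^*$. By Lemma \ref{lift}, the orbits on $\Ch(G,Q)$ and those on $\Ch(G^*,Q^*)$ both correspond to the orbits of chains starting at $QZ/Z$ in $G/Z\cong G^*/Z^*$. Lengths are preserved, and if $\sigma$ and $\sigma^*$ have the same image, then $(G_\sigma Z)^*=G^*_{\sigma^*}Z^*$. By Lemma \ref{triple}(b), neither $W_d(G,Q,\lambda)$ nor $|\I(G|Q,\lambda)|$ changes on passing to $G^*$. So we may assume that $Z$ is central.

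Put $L=\OO_{\pi'}(G)$ and $K=\OO_\pi(G)$. If $L=1$, then $\CC_G(K)\le K$ by the Hall--Higman lemma, and hence $K>Z$.

\smallskip
\emph{Step 2. The case $L\not\le Q$.}

Here $\I(G|Q,\lambda)$ is empty by Lemma \ref{basic}(b). We use the pairing of \cite[Lemma 2.1]{NS2}. Given $\sigma\in\Ch(G,Q)$, let $i$ be the largest index with $L\not\le Q_i$. If $Q_iL$ is a term of $\sigma$, delete it; otherwise insert it just after $Q_i$. This defines an involution of $\Ch(G,Q)$ that changes lengths by one. It commutes with the action of $\NN_G(Q)$, so it preserves stabilizers. The orbits thus fall into pairs, each contributing a term $c\,t^n(1+t)$ with $c$ a nonnegative integer.

\smallskip
\emph{Step 3. The case $1<L\le Q$.}

The chains in $\Ch(G,Q)$ correspond to those in $\Ch(G/L,Q/L)$, and every $G_\sigma$ contains $L$. By Lemma \ref{basic}(b),
\[W_d(G,Q,\lambda)=W_{d/|L|}(G/L,Q/L,\lambda),\qquad|\I(G|Q,\lambda)|=|\I(G/L|Q/L,\lambda)|.\]
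Since $|G:ZL|<|G:Z|$, induction applies.

\smallskip
\emph{Step 4. The case $L=1$.}

Now $|G_\theta:K|<|G:Z|$ for all $\theta\in\Irr(K)$. Apply induction to each term of the sum in Lemma \ref{split}. The result follows, because $\sum_{\theta\in\mathscr A}|\I(G_\theta|Q,\theta)|=|\I(G|Q,\lambda)|$ by Lemma \ref{cliff}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $Z=1$ in Theorem \ref{relA}. Since $Q\NM G_\sigma$, Lemma \ref{basic}(c) shows that $d=|Q|$ gives the first identity. Summing over all $d$ gives the identity with $\ell(G_\sigma)$, by Lemma \ref{basic}(a). In either case, write $P(t)=\sum b_nt^n$. The alternating sum over $|\sigma|\le m$ then equals $|\I(G|Q)|+(-1)^mb_m$, which proves the remaining assertions.
\end{proof}

Let $\Sat(G,Q,\lambda)$ be the set of members of $\Sat(G,Q)$ lying over $\lambda^{(Q)}$. Theorem \ref{B} is the case $Z=1$ of the next result, with $A$ the stabilizer of $Q$ in $\Aut(G)$.

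\begin{thm}\label{relB}
Let a group $A$ act on $G$ by automorphisms, stabilizing $Q$, $Z$ and $\lambda$. Then $\I(G|Q,\lambda)$ and $\Sat(G,Q,\lambda)$ are isomorphic $A$-sets.
\end{thm}

\begin{proof}
We use induction on $|G|$, with $N$, $L$, $K$ and $M$ as in Section \ref{sat}.

\smallskip
\emph{Step 1. Reduction to $L=1$ and $K<G$.}

If $G$ is a $\pi$-group, both sets are $\Irr(G|\lambda)$. If $L\not\le Q$, both are empty. Suppose that $1<L\le Q$. Then $L$ centralizes $Z$, and the identification of $Z$ with $ZL/L$ takes $\lambda^{(Q)}$ to $\lambda^{(Q/L)}$. By Lemma \ref{basic}(b) and (S1), both $A$-sets are unchanged on passing to $G/L$, and induction applies.

\smallskip
\emph{Step 2. Reduction to a single character of $K$.}

The group $N$ acts trivially on both sets. Replacing $A$ by $N\rtimes A$, we may assume that $N\NM A$, with $N$ acting on $G$ by conjugation. For $\theta\in\Irr_Q(K|\lambda)$, let $I_\theta$ be as in Lemma \ref{cliff}(b), and let $S_\theta$ be the set of members of $\Sat(G,Q)$ over $\theta^{(Q)}$.

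As $\theta$ runs over representatives of the $N$-orbits, $\I(G|Q,\lambda)$ is the disjoint union of the $I_\theta$. By Clifford's theorem and Lemma \ref{GI}(b), $\Sat(G,Q,\lambda)$ is the disjoint union of the $S_\theta$. The group $A$ permutes both families as it permutes the $N$-orbits, and the orbit of $\theta$ has stabilizer $NA_\theta$. It therefore suffices to show that $I_\theta\cong S_\theta$ as $A_\theta$-sets.

\smallskip
\emph{Step 3. The case $G_\theta<G$.}

By Lemma \ref{cliff} and (S2), induction of characters gives isomorphisms of $A_\theta$-sets $\I(G_\theta|Q,\theta)\to I_\theta$ and $\Sat(G_\theta,Q,\theta)\to S_\theta$. The inductive hypothesis applies to $G_\theta$, with $(K,\theta)$ in place of $(Z,\lambda)$.

\smallskip
\emph{Step 4. The case $G_\theta=G$.}

Here $I_\theta=\I(G|Q,\theta)$. Choose a triple $(G^*,K^*,\theta^*)$ isomorphic to $(G,K,\theta)$ with $K^*$ a central $\pi$-subgroup. Then $M^*$ is the direct product of $K^*$ and a normal $\pi'$-subgroup of $G^*$, and the latter lies in every vertex. By Lemma \ref{triple}(b), $I_\theta$ is empty unless $M\le QK$. The same holds for $S_\theta$ by (S3). So assume that $M\le QK$.

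Put $Y=Q\cap M$, $H=\NN_G(Y)<G$ and $\eta=\theta^{(Y)}$. In $\Gamma=G\rtimes A_\theta$ we have $KY=M\NM\Gamma$ and $\NN_\Gamma(Y)=H\rtimes A_\theta$. The isomorphism of Lemma \ref{DP} takes $G$ to $H$ and $QK$ to $Q\CC_K(Y)$. By Lemmas \ref{triple}(b) and \ref{stab}, it gives a bijection
\[\I(G|Q,\theta)\to\I(H|Q,\eta)\]
that preserves stabilizers in $A_\theta$. Every subgroup of $A_\theta$ thus has equally many fixed points on the two sets, so they are isomorphic $A_\theta$-sets by Burnside's theorem on marks.

By induction, $\I(H|Q,\eta)\cong\Sat(H,Q,\eta)$ as $A_\theta$-sets. Finally, $\eta^{(Q)}=\theta^{(Q)}$ by Lemma \ref{GI}(a), and hence $\Sat(H,Q,\eta)=S_\theta$ by (S3).
\end{proof}

\section{Proof of Theorems C and D}
Theorem \ref{C} is the case $Z=1$ of the following.

\begin{thm}\label{relC}
Let $\NN_G(Q)Z\le H\le G$. Then $|\I(G|Q,\lambda)|\le|\I(H|Q,\lambda)|$. Equality holds if
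\begin{equation}\label{star}
Q<X\cap H\quad\text{for all $\pi'$-subgroups $X$ of $G$ with $X>Q$}.
\end{equation}
\end{thm}

\begin{proof}
We use induction on $|G:Z|$, the case $G=Z$ being trivial. Since $Z\le H$, Lemma \ref{lift} shows that the hypothesis on $H$ and condition \eqref{star} are each equivalent to the corresponding statement in $G/Z$. By Lemma \ref{triple}, we may assume that $Z$ is central. Put $L=\OO_{\pi'}(G)$ and $K=\OO_\pi(G)$.

\smallskip
\emph{Step 1. The case $L>1$.}

If $L\le Q$, pass to $G/L$ and use induction. Otherwise $\I(G|Q,\lambda)$ is empty. In that case \eqref{star} gives $Q<QL\cap H=Q(L\cap H)$. So the normal $\pi'$-subgroup $L\cap H$ of $H$ is not contained in $Q$, and $\I(H|Q,\lambda)$ is empty too.

\smallskip
\emph{Step 2. We have $|\I(H|Q,\lambda)|=|\I(HK|Q,\lambda)|$.}

Let $X$ be a $\pi'$-subgroup with $Q\le X\le HK$. Applying Lemma \ref{lift}(a) to $H/(H\cap K)\cong HK/K$, we find a $\pi'$-subgroup $Y$ with $Q\le Y\le H$ and $YK=XK$. By the same lemma in $G$, we have $X=Y^c$ with $c\in\CC_K(Q)\le H$. Hence $X\le H$.

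Thus $\Ch(HK,Q)=\Ch(H,Q)$. Both groups contain $\NN_G(Q)$, so the orbits and stabilizers of these chains are also the same. Theorem \ref{relA} with $d=|Q|$ and $t=-1$ now proves the claim.

\smallskip
\emph{Step 3. The case $L=1$.}

Here $K>Z$. By Step 2 we may replace $H$ by $HK$, which preserves \eqref{star}. Since $\NN_H(Q)=\NN_G(Q)$, one set $\mathscr A$ of orbit representatives on $\Irr_Q(K|\lambda)$ serves for both $G$ and $H$. For $\theta\in\mathscr A$ we have $\NN_{G_\theta}(Q)K\le H_\theta$, and \eqref{star} is inherited by the pair $H_\theta\le G_\theta$. By Lemma \ref{cliff}(b) and induction,
\[|\I(G|Q,\lambda)|=\sum_{\theta\in\mathscr A}|\I(G_\theta|Q,\theta)|\le\sum_{\theta\in\mathscr A}|\I(H_\theta|Q,\theta)|=|\I(H|Q,\lambda)|,\]
with equality under \eqref{star}.
\end{proof}

We turn to Theorem \ref{D}. For a $\pi'$-subgroup $R$, put
\[v(G,R,\lambda)=\sum_Q|\I(G|Q,\lambda)|,\qquad w(G,R,\lambda)=\ell_{|R|}(\NN_G(R)Z|\lambda),\]
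where $Q$ runs over representatives of the $\NN_G(R)$-orbits of $\pi'$-subgroups in which $R$ is rigid. Note that $w(G,R,\lambda)$ is the constant term of $W_{|R|}(G,R,\lambda)$. We shall use the condition
\begin{equation}\label{dagger}
\text{$R$ is rigid in every $\pi'$-subgroup $X\ge R$ of $G$ with $\NN_X(R)=R$.}
\end{equation}

\begin{thm}\label{relD}
We have $v(G,R,\lambda)\le w(G,R,\lambda)$, with equality if \eqref{dagger} holds.
\end{thm}

\begin{proof}
We use induction on $|G:Z|$, following the pattern of \cite[Theorem 4.2]{NS1}. If $G=Z$, both sides are $1$. Write $N=\NN_G(R)$.

\smallskip
\emph{Step 1. Reduction to central $Z$.}

Every $\pi'$-subgroup $X$ maps isomorphically onto $XZ/Z$, and $\NN_G(X)$ maps onto $\NN_{G/Z}(XZ/Z)$. Hence $R$ is rigid in $Q$ if and only if $RZ/Z$ is rigid in $QZ/Z$. By Lemma \ref{lift}, the index set of the sum $v(G,R,\lambda)$ and condition \eqref{dagger} can both be read in $G/Z$. So by Lemma \ref{triple} we may assume that $Z$ is central. Now $w(G,R,\lambda)$ counts the members of $\dz(N/R)$ lying over $\lambda$.

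\smallskip
\emph{Step 2. The case $L=\OO_{\pi'}(G)>1$.}

Only subgroups $Q\ge RL$ contribute to $v(G,R,\lambda)$, and if $R$ is rigid in such a $Q$, then it is rigid in $RL$. Suppose first that $R$ is not rigid in $RL$. Then $v(G,R,\lambda)=0$. Under \eqref{dagger}, the normal $\pi'$-subgroup $\NN_{RL}(R)$ of $N$ properly contains $R$, so $w(G,R,\lambda)=0$ as well.

Now let $R$ be rigid in $RL$, and write $\bar G=G/L$. Then $\NN_G(RL)=NL$ and $N\cap RL=R$. So $N/R\cong\NN_{\bar G}(\bar R)/\bar R$ naturally, and
\[w(G,R,\lambda)=w(\bar G,\bar R,\lambda).\]
If $R$ is rigid in $Q\ge RL$, then $\NN_Q(RL)=\NN_Q(R)L=RL$. Also $\NN_{\bar G}(\bar X)=\overline{\NN_G(X)}$ for $X\ge L$, and it follows that $\bar R$ is rigid in $\bar Q$. Since $\bar N=\NN_{\bar G}(\bar R)$, the map $Q\mapsto\bar Q$ is injective on orbits. By Lemma \ref{basic}(b),
\[v(G,R,\lambda)\le v(\bar G,\bar R,\lambda).\]

Assume \eqref{dagger}, and let $X\ge RL$ be a $\pi'$-subgroup with $\NN_{\bar X}(\bar R)=\bar R$. Then $\NN_X(R)\le N\cap RL=R$. So $R$ is rigid in $X$, and hence $\bar R$ is rigid in $\bar X$. This shows both that the last inequality is an equality and that \eqref{dagger} holds in $\bar G$. Induction completes this case.

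\smallskip
\emph{Step 3. The case $\OO_{\pi'}(G)=1$.}

Here $K=\OO_\pi(G)>Z$. Let $\mathscr A$ represent the $N$-orbits on $\Irr_R(K|\lambda)$. If $R$ is rigid in $Q$, then $\NN_G(Q)=\NN_N(Q)Q$, so $\NN_G(Q)$ and $\NN_N(Q)$ have the same orbits on $\Irr_Q(K|\lambda)$. By Lemma \ref{cliff}(b), $v(G,R,\lambda)$ is therefore the sum of $|\I(G_\theta|Q,\theta)|$ over the $N$-orbits of pairs $(Q,\theta)$ with $R$ rigid in $Q$ and $\theta\in\Irr_Q(K|\lambda)$.

For $Q\le G_\theta$, rigidity relative to $G$ implies rigidity relative to $G_\theta$. Grouping the pairs according to $\theta$, and using induction and the constant term of Lemma \ref{split}, we get
\[v(G,R,\lambda)\le\sum_{\theta\in\mathscr A}v(G_\theta,R,\theta)\le\sum_{\theta\in\mathscr A}w(G_\theta,R,\theta)=w(G,R,\lambda).\]
Under \eqref{dagger}, both notions of rigidity amount to $\NN_Q(R)=R$. Then \eqref{dagger} holds in each $G_\theta$, and both inequalities are equalities.
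\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Part (a) is the case $Z=1$ of Theorem \ref{relD}. For (b), suppose that $R$ and $R^g$ are self-normalizing subgroups of a $\pi'$-subgroup $X$. Then they are conjugate in $X$. This is clear if $R$ is pronormal. If $R$ is nilpotent, it is Vdovin's theorem \cite{V} that the nilpotent self-normalizing subgroups of a finite group are conjugate. Hence \eqref{dagger} holds, and we have equality in (a).

Moreover, suppose that $R$ is self-normalizing in both $Q$ and $Q^g$. Then $R^{gx}=R$ for some $x\in Q^g$, so $Q$ and $Q^g=Q^{gx}$ are $\NN_G(R)$-conjugate. The sets $\I(G|Q)$ in (a) are therefore pairwise disjoint, and (b) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Lemma \ref{basic}(a), $\ell(G)$ is the sum of $|\I(G|Q)|$ over the classes of $\pi'$-subgroups $Q$. So (a) follows from Theorems \ref{A} and \ref{B}.

For (b), let $X$ be a Hall $\pi$-complement. If $X$ is nilpotent, the two numbers agree by the Isaacs--Navarro theorem. Otherwise, choose a nonnormal Sylow subgroup $S$ of $X$, and put $R=\NN_X(S)<X$. Then $\NN_X(R)=R$. If $R\le Y\le X$, then $R=\NN_Y(S)$ is a Sylow normalizer of $Y$, so every automorphism of $Y$ takes $R$ to a $Y$-conjugate. Thus $R$ is rigid in $X$.

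The principal $\pi$-partial character has vertex $X$, so Theorem \ref{D}(a) gives
\[|\I(\NN_G(R)|R)|\ge|\I(G|R)|+|\I(G|X)|>|\I(G|R)|.\]
For every other class of $\pi'$-subgroups $Q$ we have $|\I(\NN_G(Q)|Q)|\ge|\I(G|Q)|$. Summing, we conclude that $G$ has more than $\ell(G)$ classes of $\pi'$-weights.
\end{proof}

\end{document}
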